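\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathsf M}
\newcommand{\vb}{\mathbf v}
\newcommand{\eb}{\mathbf e}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Maximal heat transport near the critical Rayleigh number]{The maximal heat transport of 3D convection near the critical Rayleigh number}
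\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Boussinesq equations in a three dimensional layer heated from below, with stress-free plates and arbitrary horizontal periods. We prove that, for Rayleigh numbers in an interval above the critical value, no Leray--Hopf solution carries more heat than the steady two dimensional roll of optimal width. The inequality is exact. It holds for every Prandtl number, and the interval does not depend on the horizontal periods. The deficit in heat transport also controls the local distance from the flow to the optimal rolls. Earlier results concern a fixed box, truncated models, formal expansions, or upper bounds that are not known to be attained.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the largest heat flux that Rayleigh--B\'enard convection can sustain when the Rayleigh number is slightly supercritical. The maximum is taken over all flows, steady or not, in layers of all horizontal sizes. We show that it is attained by steady rolls.

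A fluid layer heated from below is described by the Rayleigh number $\Ra$, which measures the imposed temperature difference, and the Prandtl number $\Pr$, which is a property of the fluid. The mean heat flux, divided by that of the fluid at rest, is the Nusselt number $\Nu$. Between stress-free plates, the following regimes occur:
\begin{itemize}
\item If $\Ra\le\Ra_c=27\pi^4/4$, every motion dies out and $\Nu=1$.
\item If $\Ra$ is slightly larger than $\Ra_c$, the modes whose horizontal wave vectors lie in a thin annulus are unstable. They produce rolls, squares, hexagons and disordered patterns. In a wide layer and at small $\Pr$, all rolls are unstable \cite{BB, ZS}, and simulations display chaos immediately above the threshold \cite{XLG}.
\item If $\Ra$ is large, the flow is turbulent.
\end{itemize}

The question of which flow carries the most heat goes back to Malkus \cite{Ma}. Formal expansions near $\Ra_c$ favor rolls among regular steady patterns \cite{MV, SLB}. Computations far from $\Ra_c$ \cite{SSW, WGD, WGLCD} suggest a much stronger statement, put forward in \cite{WGD} for no-slip plates: steady rolls of optimal width carry at least as much heat as any other flow, turbulent flows included. To our knowledge, this has not been proved at any supercritical Rayleigh number, for either kind of plates. We prove it near $\Ra_c$ for stress-free plates.

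Let $\Gamma\subset\R^2$ be a lattice and $\Omega=(\R^2/\Gamma)\times(0,\pi)$, with coordinates $(x,z)$. Put $\sigma=1/\Pr\in[0,\infty)$ and $R=\sqrt{\Ra}/\pi^2$, so that the critical value is $R_c=3\sqrt3/2$. The velocity $u=(u_1,u_2,w)$ and the temperature $\Theta=1-z/\pi+\theta/(\pi R)$ obey
\begin{equation}\label{eq:B}
\left\{\begin{array}{ll}
\sigma(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+R\theta e_3,\quad \ddiv u=0&\text{in }\Omega,\\
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+Rw&\text{in }\Omega,\\
w=\theta=\partial_zu_1=\partial_zu_2=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Writing $\av{\cdot}$ for the mean over $\Omega$, we define
\begin{equation}\label{eq:Nu}
\Nu=1+\limsup_{t\to\infty}\frac1{Rt}\int_0^t\av{w\theta}\,dt'.
\end{equation}
The solutions considered in this paper are the following.

\begin{assumption}\label{ass}~
\begin{itemize}
\item $(u,\theta)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ is a weak solution of \eqref{eq:B}, and $(\sqrt\sigma u,\theta)$ is weakly continuous in time with values in $L^2(\Omega)$.
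\item $0\le\Theta\le1$.
\item For all $t>0$,
\begin{equation}\label{eq:EI}
\tfrac12\av{\sigma|u|^2+\theta^2}\Big|_0^t+\int_0^t\av{|\nabla u|^2+|\nabla\theta|^2-2Rw\theta}\,dt'\le0.
\end{equation}
\end{itemize}
\end{assumption}

Leray's construction gives such a solution for all solenoidal initial velocities of finite energy and all initial temperatures with values in $[0,1]$.

A \emph{roll} is a steady solution depending only on $z$ and, periodically, on one horizontal coordinate. For $R$ close to $R_c$, the rolls bifurcating from rest form a family indexed by their wave number. One of them, with wave number $k_*$, has the largest Nusselt number $\Nu_*=\Nu_*(R,\sigma)$; see Proposition~\ref{prop:roll}. We call it, together with its horizontal translates and rotations, an \emph{optimal roll}. It satisfies
\begin{equation}\label{eq:slope}
\Nu_*=1+2\Big(\frac{\Ra}{\Ra_c}-1\Big)+O\big((\Ra-\Ra_c)^2\big).
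\end{equation}

\begin{thm}\label{thm:main}{\bf[Sharp bound on the Nusselt number]}

For every $\sigma_0\ge0$ there exists $\varepsilon_0>0$ such that
\begin{equation}\label{eq:main}
\Nu\le\Nu_*(R,\sigma),
\end{equation}
whenever
\begin{itemize}
\item $0\le\sigma\le\sigma_0$ and $R_c<R<R_c+\varepsilon_0$\,;
\item $\Gamma$ is any lattice in $\R^2$\,;
\item $(u,\theta)$ satisfies Assumption~\ref{ass}.
\end{itemize}
\end{thm}

An optimal roll gives equality on every torus that admits a wave vector of length $k_*$. Thus $\Nu_*$ is the maximum of $\Nu$ over all lattices and all solutions. The earlier rigorous results are of three kinds:
\begin{itemize}
\item Upper bounds for all $\Ra$ and all $\Gamma$ follow from the method of Howard and Busse \cite{Bu, Ho} and from the background method \cite{DC, WD}. They recover the linear term in \eqref{eq:slope}. They are not known to be attained, and Howard's variational problem does not distinguish rolls from other patterns with the same wave number.
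\item In a fixed box, the attractor near the threshold is described by finite dimensional bifurcation theory \cite{MW}. The range of $\Ra$ covered in this way shrinks as the box grows.
\item The maximality of steady states has been established for the Lorenz equations \cite{SD}, and studied for a larger truncation in \cite{OGSD}.
\end{itemize}
The optimality of stripes is also known for certain isotropic minimization problems \cite{DR, Re}. Those results do not apply to \eqref{eq:B}, which is not a gradient flow.

Our second result describes the flows that are nearly optimal. Let
$$
d(x,t)^2=\inf_{(\tilde u,\tilde\theta)}\int_0^\pi\big|\nabla(u,\theta)(x,z,t)-\nabla(\tilde u,\tilde\theta)(x,z)\big|^2\,dz,
$$
where the infimum runs over the optimal rolls.

\begin{thm}\label{thm:stab}{\bf[Distance to the optimal rolls]}

In the setting of Theorem~\ref{thm:main}, there exists $C$, depending only on $\sigma_0$, such that
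$$
\liminf_{t\to\infty}\frac1t\int_0^t\av{d^2}\,dt'\le C(\Nu_*-\Nu).
$$
If the solution is steady or time periodic and $\Nu=\Nu_*$, then at almost every time it is the sum of an optimal roll and a uniform horizontal velocity.
\end{thm}

The scheme of the proof has parallels in the work of Kachmar and Nasrallah \cite{KN} on superconductivity near the second critical field. They obtain a sharp estimate for \emph{all} solutions of the Ginzburg--Landau equations by testing the equation against the solution, which turns the solution into a competitor in a nonlinear eigenvalue problem. They also use a spectral gap to reduce a three dimensional state to the degenerate lowest eigenspace of a planar operator, with an $L^4$ estimate in place of a missing $L^\infty$ estimate of the natural size. Here the tested equation is \eqref{eq:EI}, and solutions of the planar Helmholtz equation take the place of the lowest Landau level. The maximum principle bounds $\theta$ by $O(1)$, whereas its natural size is $\sqrt{R-R_c}$; the $L^4$ estimate that makes up for this is Theorem~\ref{thm:L4}.

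By itself, this scheme gives only the leading order. To reach the exact inequality, we rebuild the optimal roll, with all its harmonics, from the critical component $f$ of the flow. We then show that every first order error is a linear combination of just two averages of $f$. The main tool is Theorem~\ref{thm:av}, which rests on a Bochner identity for the $P$-function $f^2+|\nabla f|^2$, in the spirit of Modica \cite{Mo}. Our use of test functions that depend on the solution is an instance of the auxiliary functional method \cite{CGHP, TGD}.

The constant $\varepsilon_0$ is not explicit, and we make no claim for large $\Ra$. We do not treat no-slip plates: the stress-free condition is essential for the identity \eqref{eq:res}.

The paper has four further sections:
\begin{itemize}
\item Section~\ref{sec:lim} studies the linear problem, approximate solutions of the Helmholtz equation, and the rolls.
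\item Section~\ref{sec:L4} decomposes an arbitrary solution and proves the $L^4$ estimate.
\item Section~\ref{sec:en} expands the energy inequality and the heat flux around the optimal roll.
\item Section~\ref{sec:end} compares the two expansions and proves Theorems~\ref{thm:main} and~\ref{thm:stab}.
\end{itemize}

\subsection*{Remark on the notation}
The positive constants $C$ and $c$, and those implicit in $O(\cdot)$, may change between formulas. They depend at most on $\sigma_0$, and never on $R$, $\Gamma$ or the solution. We put $\|g\|^2=\av{|g|^2}$. For a symmetric bilinear form, $\B(X)$ means $\B(X,X)$. The symbol $O_n(\cdot)$ allows a constant $C^{1+n}$, with $C$ absolute; with several indices, $n$ is replaced by their sum.

\section{Limiting problems}\label{sec:lim}

\subsection{Rescaling and the critical mode}
Given a squared wave number $s$ and an amplitude $a$, set $y=\sqrt s\,x$ and replace $((u_1,u_2),w,\theta)$ by $a(v/\sqrt s,w,\theta)$. From now on $w$ and $\theta$ denote the rescaled functions, and derivatives refer to $(y,z)$. With $X=(v,w,\theta)$, $\vb=(v,w)$ and $\Lambda=-\Delta_y$, the system becomes
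\begin{equation}\label{eq:X}
\M(\partial_t+a\,\vb\cdot\nabla)X+LX+(\nabla p,0)=0,\qquad\ddiv\vb=0,
\end{equation}
where
$$
\M X=\Big(\frac\sigma sv,\sigma w,\theta\Big),\qquad
LX=(s\Lambda-\partial_z^2)\Big(\frac vs,w,\theta\Big)-R\,(0,\theta,w).
$$
Let $\Q$ be the symmetric form of $L$. Let $L_0$ and $\Q_0$ correspond to $(s,R)=(\frac12,R_c)$. We also use the symmetric forms $\J,\J_2$ and the trilinear form $\N$ given by
$$
\J(X)=\av{w\theta},\qquad\J_2(X)=\av{w\theta\cos2z},\qquad
\N(G,H,K)=\av{\M(\vb_G\cdot\nabla)H\cdot K}.
$$

Expand $v$ in the functions $e^{i\xi\cdot y}\cos jz$, and $w,\theta$ in the functions $e^{i\xi\cdot y}\sin jz$. Put $\lambda=|\xi|^2$ and $\mu=\lambda/2+j^2$. For $j\ge1$ and $\xi\ne0$, incompressibility shows that the mode $(\xi,j)$ contributes to $2\Q_0$ the amount
\begin{equation}\label{eq:mode}
2\mu|v^\perp|^2+\frac{2\mu^2}\lambda|w|^2+\mu|\theta|^2-2R_c\,{\rm Re}\,w\bar\theta
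=2\mu|v^\perp|^2+\frac{2\mu^2}\lambda\Big|w-\frac{R_c\lambda}{2\mu^2}\theta\Big|^2+\mu(1-\omega^2)|\theta|^2.
\end{equation}
Here $v^\perp$ is the component of $v$ orthogonal to $\xi$, and $\omega^2=R_c^2\lambda/(2\mu^3)$. We have $\omega\le1$, with equality only at $(\lambda,j)=(1,1)$, where the maximum in $\lambda$ is nondegenerate. For $\xi=0$, the coefficient $w$ vanishes. Thus $\Q_0\ge0$. With $\gamma=1/\sqrt3$, the field
\begin{equation}\label{eq:F}
F=\big(\gamma\nabla_y(\cos y_1)\cos z,\ \gamma\cos y_1\sin z,\ \cos y_1\sin z\big)
\end{equation}
belongs to the kernel of $\Q_0$.

\subsection{Approximate planforms}
A \emph{planform} is a real function $f$ on a flat two dimensional torus whose spectrum lies in $\mathcal A=\{\frac34\le|\xi|\le\frac54\}$. The functions $\cos(\eb\cdot y+\vartheta)$ with $|\eb|=1$ are called \emph{pure} planforms. We set
\begin{equation}\label{eq:qr}
r=f+\Delta f,\quad q=f^2+|\nabla f|^2-1,\quad\alpha=\av q,\quad\beta=\av{fr},\quad\delta^2=\|q\|^2+\|r\|^2.
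\end{equation}
Integration by parts gives
\begin{equation}\label{eq:f2}
2\av{f^2}=1+\alpha+\beta.
\end{equation}
The spectrum of $q$ lies in $\{|\xi|\le\frac52\}$. Hence each derivative of $q$ or $r$ has norm $O(\|q\|)$ or $O(\|r\|)$, respectively.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near $1$, such that $\chi(|\xi|^2)$ is supported in $\mathcal A$. Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$. Let $T_n$ be the Chebyshev polynomials. We define the harmonics of $f$ by $f_0=\tau_0=1$, $f_1=\tau_1=f$ and
$$
\tau_n=\eta(f)T_n(f),\qquad f_n=\chi(\Lambda/n^2)\tau_n\qquad(n\ge2).
$$
For a pure planform, $f_n=\cos n(\eb\cdot y+\vartheta)$. In general, $f_n$ has no spectrum in $\mathcal A$ unless $n=1$.

Let $\m=1+\sum_{|\kappa|\le6}|\partial^\kappa f|$. Each $\partial^\kappa f$ is the convolution of $f$ with a fixed Schwartz function, and $f^2\le1+|q|$. So $\m^2\le C(1+K*|q|)$ for a fixed integrable $K\ge0$. The set $B=\{|q|+K*|q|>1\}$ therefore satisfies
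\begin{equation}\label{eq:bad}
|f|\le\sqrt2\ \text{ and }\ \m\le C\ \text{ outside }B,\qquad\av{\m^4\mathbf 1_B}\le C\delta^2.
\end{equation}
Moreover, $\tau_n$ and $\partial^\kappa f_n$ $(|\kappa|\le6)$ are $O_n(\m)$ pointwise.

Put $e_n=(n^2-\Lambda)\tau_n$. The differential equation of $T_n$ gives
\begin{equation}\label{eq:en}
e_n=T_n'(f)\,r+T_n''(f)\,q\quad\text{outside }B.
\end{equation}
Since $e_n=O_n(\m^2)$ everywhere, we obtain $\|e_n\|=O_n(\delta)$. By Plancherel's identity,
\begin{equation}\label{eq:mult}
\|h(\Lambda)\tau_n-h(n^2)\tau_n\|\le{\rm Lip}(h)\,\|e_n\|
\end{equation}
for every Lipschitz function $h$. In the same way, for $|\kappa|\le2$ and $\nu\le3$,
\begin{equation}\label{eq:fn}
\|\partial^\kappa\Lambda^\nu f_n-n^{2\nu}\partial^\kappa\tau_n\|=O_n(\delta).
\end{equation}
We will also use Bochner's formula, in the form
\begin{equation}\label{eq:boch}
\tfrac12\nabla q=(A+f)\nabla f,\qquad\tfrac12\Delta q=|A|^2-f^2+fr+\nabla f\cdot\nabla r,\qquad A=\nabla^2f.
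\end{equation}

\begin{lem}\label{lem:jet}
Let $I_n=(\partial^\kappa\Lambda^\nu f_n)_{|\kappa|\le2,\,\nu\le2}$. To each point $y$ one can assign a pure planform whose corresponding arrays $\hat I_n(y)$, evaluated at $y$, satisfy
$$
\|I_n-\hat I_n\|=O_n(\delta),\qquad\|I_m\otimes I_n-\hat I_m\otimes\hat I_n\|=O_{m,n}(\delta).
$$
If $\delta=0$, then $f$ is pure.
\end{lem}

\begin{proof}
Let $\rho=|q|+|\nabla q|+|\Delta q|+|r|+|\nabla r|$, so that $\|\rho\|\le C\delta$. We claim that, at $y\notin B$, the triple $(f,\nabla f,A)$ is within $C\rho$ of that of a pure planform. Since this triple is bounded, we may assume that $\rho$ is small. By \eqref{eq:boch},
$$
(A+f)\nabla f=O(\rho),\qquad\tr A=-f+O(\rho),\qquad2\det A=(\tr A)^2-|A|^2=O(\rho).
$$
If $|\nabla f|\ge\frac12$, take $\eb=\nabla f/|\nabla f|$. The first two relations give $A=-f\,\eb\otimes\eb+O(\rho)$. If $|\nabla f|<\frac12$, then $|f|\ge\frac34$, and the eigenvalues of $A$ are $-f+O(\rho)$ and $O(\rho)$. Take for $\eb$ a unit eigenvector of the former. Again $A=-f\,\eb\otimes\eb+O(\rho)$, and the first relation gives $\nabla f\cdot\eb^\perp=O(\rho)$. In both cases $f^2+(\nabla f\cdot\eb)^2=1+O(\rho)$, which allows us to choose the phase. This proves the claim.

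On $B$, choose any fixed pure planform. The two estimates now follow from the chain rule for $\tau_n=T_n(f)$ outside $B$, together with \eqref{eq:fn} and \eqref{eq:bad}.

If $\delta=0$, the function $\phi=\arccos f$ satisfies $|\nabla\phi|=1$ and $\Delta\phi=0$ on the nonempty set $\{|f|<1\}$. Bochner's formula gives $\nabla^2\phi=0$ there. Since $f$ is analytic, it is pure.
\end{proof}

Lemma~\ref{lem:jet} has an error of order $\delta$. After averaging, this error is a combination of $\alpha$ and $\beta$, up to order $\delta^2$.

\begin{thm}\label{thm:av}
Let $l+m+n$ be even and $\nu_1,\nu_2,\nu_3\in\{0,1,2,3\}$. There are numbers $A_0,A_1,A_2=O_{l,m,n}(1)$, independent of the torus and of the planform, such that
$$
\av{\Lambda^{\nu_1}f_l\;\Lambda^{\nu_2}f_m\;\Lambda^{\nu_3}f_n}=A_0+A_1\alpha+A_2\beta+O_{l,m,n}(\delta^2).
$$
\end{thm}

\begin{proof}
Call a quantity \emph{regular} if it has such an expansion. The constants below grow at most exponentially in the indices, and we omit them. By \eqref{eq:bad}, a term that is $O(\m^4)$ and supported in $B$ has mean $O(\delta^2)$.

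{\bf Step~1. The averages $\av{\tau_nr}$.}
For $n=1$ this is $\beta$. For $n\ne1$, the operator $n^2-\Lambda$ is invertible on the spectrum of $r$, and
$$\av{\tau_nr}=\av{e_n\,(n^2-\Lambda)^{-1}r}=O(\delta^2).$$

{\bf Step~2. The averages $\av{\tau_nq}$, for even $n$.}
For $n=0$ this is $\alpha$. For $n\ge4$ the argument of Step~1 applies, because the spectrum of $q$ lies in $\{|\xi|\le\frac52\}$. The resonant case $n=2$ needs an identity.

Put $g=|\nabla f|^2$. In two dimensions, diagonalizing $A$ gives
$$
g|A|^2=|A\nabla f|^2+|(A-\tr A)\nabla f|^2=|\tfrac12\nabla q-f\nabla f|^2+|\tfrac12\nabla q-r\nabla f|^2.
$$
Inserting this into \eqref{eq:boch}, we get
$$
\tfrac12g\Delta q=\tfrac12|\nabla q|^2-(f+r)\nabla f\cdot\nabla q+gr^2+gfr+g\nabla f\cdot\nabla r.
$$
Take the mean. Integrate the first and last terms by parts, using $\nabla g=\nabla q-2f\nabla f$. The result is
$$
2\av{f\nabla f\cdot\nabla q}=\|\nabla q\|^2-2\av{r\nabla f\cdot\nabla q}+4\av{fgr}.
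$$
The left side equals $-\av{q\,\Delta(f^2)}$. Since $\Delta(f^2)=-2T_2(f)+2q+2fr$ and $4fg=f-T_3(f)+4fq$, we arrive at
\begin{equation}\label{eq:T2}
2\av{T_2(f)q}=\beta+2\|q\|^2+\|\nabla q\|^2-2\av{r\nabla f\cdot\nabla q}+6\av{frq}-\av{T_3(f)r}.
\end{equation}
By \eqref{eq:bad} and Step~1, this gives $\av{\tau_2q}=\beta/2+O(\delta^2)$.

{\bf Step~3. Products of the $\tau_n$.}
Let $m+n$ be even. Use \eqref{eq:en} and expand $T_mT_n'$ and the even polynomial $T_mT_n''$ in the Chebyshev basis. Steps~1 and~2 show that $\av{\tau_me_n}$ is regular. In particular, $\av{\tau_n}=n^{-2}\av{e_n}$ is regular for even $n\ge2$. Expanding $T_lT_mT_n$, we see that $\av{\tau_l\tau_m\tau_n}$ is regular when $l+m+n$ is even.

{\bf Step~4. Conclusion.}
Write $\Lambda^\nu f_n=n^{2\nu}\tau_n+d_n$. Then $d_n=O(\m)$ pointwise, and $d_n=h(\Lambda)e_n$ with $h$ bounded and Lipschitz. Indeed, for $n\ge2$ take
$$h(\lambda)=\frac{\lambda^\nu\chi(\lambda/n^2)-n^{2\nu}}{n^2-\lambda}.$$
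For $n=1$, use instead of $\chi$ a cut-off equal to $1$ on $\mathcal A$. For $n=0$, we have $d_n=0$.

Expand the triple product. The term with no factor $d$ is covered by Step~3. Terms with two or three such factors are $O(\delta^2)$, by \eqref{eq:bad}. A term with one factor is a multiple of $\av{\tau_l\tau_m\,h(\Lambda)e_n}$. We may replace $\tau_l\tau_m$ by $\frac12(\tau_{l+m}+\tau_{|l-m|})$, at a cost $O(\delta^2)$. Finally, \eqref{eq:mult} gives
$$\av{\tau_i\,h(\Lambda)e_n}=h(i^2)\av{\tau_ie_n}+O(\delta^2),$$
which is regular by Step~3.
\end{proof}

\subsection{The optimal roll}
A \emph{profile} is a field $H=(\nabla_y\partial_z\varphi,\Lambda\varphi,\theta)$, where
$$
(\varphi,\theta)=\sum_{n\ge0,\ j\ge1,\ n+j\ \rm even}(\varphi_{nj},\theta_{nj})\cos ny_1\sin jz,\qquad\varphi_{0j}=0.
$$
Its velocity is solenoidal, and it satisfies the boundary conditions. Regarding $H$ as a $2\pi$-periodic function of $(y_1,z)$, we put
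$$|H|_i=\sum_{(n,j)\in\mathbb Z^2}b^{|n|+|j|}(1+|n|+|j|)^i|\hat H(n,j)|,\qquad i=0,2.$$
The number $b$ is absolute. It is chosen large enough to absorb the factors $C^{n}$ in the estimates $O_n$ and any fixed powers of $n$ and $j$ that occur. Let $\mathcal P_i$ be the Banach space of profiles with norm $|\cdot|_i$.

Every field with the parities of a profile is the sum of a profile and a field $(\nabla P,0)$, where $P$ is a series in $\cos ny_1\cos jz$ with $n+j$ even. The projection $\mathbb P$ on the first summand is bounded for $|\cdot|_0$. By \eqref{eq:mode}, the map $\mathbb PL_0:\mathcal P_2\to\mathcal P_0$ has kernel $\R F$, and its range is the orthogonal complement of $F$. Consequently, if $G\in\mathcal P_0$ and $\av{G\cdot F}\ne0$, then
\begin{equation}\label{eq:iso}
(Y,\ell)\mapsto\mathbb PL_0Y-\ell G\quad\text{is an isomorphism from }\{Y\in\mathcal P_2:\theta_{11}=0\}\times\R\text{ onto }\mathcal P_0.
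\end{equation}
Set $E=(0,0,-\frac\gamma8\sin2z)$. Then $\Q_0(E)=1/96$ and $\J(F)=\gamma/4$.

The next statement is classical (compare \cite{MV, SLB}). We include the proof because we need the norm $|\cdot|_2$.

\begin{proposition}\label{prop:roll}
Let $0\le\sigma\le\sigma_0$, and let $R-R_c>0$ be small. For $s$ near $\frac12$ with $(1+s)^3<R^2s$, there is a roll with wave number $\sqrt s$ that depends smoothly on $s$. Its Nusselt number has a unique critical point $s=k_*^2$, which is a maximum, and \eqref{eq:slope} holds. For this $s$ and a suitable $a>0$, the roll is a steady solution of \eqref{eq:X} of the form
\begin{equation}\label{eq:roll}
X_*=F+aE+a^2X_2,
\end{equation}
where
\begin{itemize}
\item $|X_2|_2\le C$, and the coefficient $\theta_{11}$ of $X_2$ is zero\,;
\item $ca^2\le R-R_c\le Ca^2$ and $|s-\frac12|\le Ca^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider $\mathbb P[LX+a\M\,\vb\cdot\nabla X]=0$ for profiles with $\theta_{11}=1$. By \eqref{eq:iso} and the implicit function theorem, it has a locally unique solution $(X,R)$, analytic in $(a,s)$ near $(0,\frac12)$, uniformly in $\sigma$. The symmetry $(a,X)\mapsto(-a,-X(y_1+\pi,z))$ shows that $R$ and $\J(X)$ are analytic functions of $(a^2,s)$. At $a=0$ we have $R=R_0(s):=(1+s)^{3/2}s^{-1/2}$.

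The velocity part of $\M\,\vb_F\cdot\nabla F$ is a gradient, and its temperature part is $\frac\gamma2\sin2z$. Hence $X=F+aE+O(a^2+|s-\frac12|)$. At $s=\frac12$, the identity $\Q(X)=0$ gives
$$2(R-R_c)\J(F)=a^2\Q_0(E)+O(a^3),$$
so that $R-R_c=\gamma a^2/16+O(a^4)$. We can thus solve for $a^2$ in terms of $(R,s)$. Both $a^2$ and $\Nu-1=a^2\J(X)/R$ are products of $R-R_0(s)$ and a positive analytic function. Since $R_0$ has a nondegenerate minimum at $\frac12$, the function $s\mapsto\Nu$ has a unique critical point near $\frac12$. It is a maximum, located at $\frac12+O(R-R_c)$. The remaining assertions follow.
\end{proof}

From now on, $a$ and $s$ are those of the optimal roll. We write $L=L_0+a^2L_1$ and $\Q=\Q_0+a^2\Q_1$. The coefficients of $L_1$ are bounded.

\subsection{Lifting profiles to three dimensions}
Given a planform $f$, the \emph{lift} $H^\circ$ of a profile $H$ is obtained by replacing $\cos ny_1$ with $f_n$ in the series for $\varphi$ and $\theta$. A pressure $P$ is lifted in the same way. The velocity of $H^\circ$ is exactly solenoidal, its horizontal part has zero vertical mean, and $H^\circ$ satisfies the boundary conditions. For example, $E^\circ=E$ and
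$$F^\circ=(\gamma\nabla f\cos z,\ \gamma\Lambda f\sin z,\ f\sin z).$$
When $f$ is pure, $H^\circ$ is a rotated and translated copy of $H$.

\begin{corollary}\label{cor:lift}
Let $G,H,K$ be bounded in $\mathcal P_2$, and let $\B\in\{\Q,\Q_0,\Q_1,\J,\J_2\}$. Then
\begin{align}
\B(G^\circ,H^\circ)&=\B(G,H)+A_1\alpha+A_2\beta+O(\delta^2),\label{eq:l1}\\
\N(G^\circ,H^\circ,K^\circ)&=\N(G,H,K)+A_1\alpha+A_2\beta+O(\delta^2),\label{eq:l2}\\
\B(F^\circ,H^\circ)&=\B(F,H)(1+\alpha)+A_2\beta+O(\|r\|^2).\label{eq:l3}
\end{align}
In each line, the numbers $A_i$ are bounded and independent of the torus and of $f$.
\end{corollary}

\begin{proof}
Expand the profiles and integrate in $z$. Only terms whose vertical indices have an even sum survive, so their horizontal indices have an even sum too. Each term is the mean of a differential expression in two or three harmonics, whose symbol is a polynomial of degree at most $3$ in the products $\xi_i\cdot\xi_{i'}$. On $\xi_1+\xi_2+\xi_3=0$, this is a polynomial in the $|\xi_i|^2$. So Theorem~\ref{thm:av} applies, with $f_0=1$ as third factor in the bilinear case. The series converge by the choice of $b$. Taking $f$ pure identifies the constant terms.

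In \eqref{eq:l3}, only the harmonic $n=1$ of $H$ contributes. The left side is therefore $\av{f\,h(\Lambda)f}$ for a polynomial $h$ with $h(1)=2\B(F,H)$. It equals $h(1)\av{f^2}-h'(1)\beta+O(\|r\|^2)$, and we use \eqref{eq:f2}.
\end{proof}

\section{An $L^4$ bound for the planform}\label{sec:L4}

Let $X$ be a solution satisfying Assumption~\ref{ass}, in the variables of \eqref{eq:X}. We introduce
\begin{equation}\label{eq:dec}
\begin{gathered}
\theta^{(1)}=\frac2\pi\int_0^\pi\theta\sin z\,dz,\qquad f=\chi(\Lambda)\theta^{(1)},\qquad U=\frac1\pi\int_0^\pi v\,dz,\\
X'=X-(U,0,0),\qquad Z=X'-X_*^\circ.
\end{gathered}
\end{equation}
At each time, $f$ is a planform, and lifts are taken with respect to it. We record three facts:
\begin{itemize}
\item Since $0\le\Theta\le1$, the functions $\theta$, $f$, $\nabla f$ and the lifts of bounded profiles are bounded by $C/a$.
\item $Z$ has no mode with $j=0$, so $\|Z\|\le C\|\nabla Z\|$.
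\item On $\mathcal A$, the first sine coefficient of $Z_\theta$ coincides with $(1-\chi(\Lambda))\theta^{(1)}$. It has no spectrum near the unit circle, and thus
\begin{equation}\label{eq:orth}
|\av{Z_\theta f\sin z}|\le C\|Z\|\,\|r\|.
\end{equation}
\end{itemize}
The mean flow $U$ is solenoidal, but it obeys no Poincar\'e inequality uniform in $\Gamma$. We therefore place it in the material derivative
$$D_t=\partial_t+aU\cdot\nabla_y.$$

\begin{notation}\label{not:av}
By \eqref{eq:EI} and the bound on $\theta$, the time averages of $\|\nabla X\|^2$ are bounded, and $\av{\M X\cdot X}=O(t)$, with constants depending on the solution. Choose times $t_i\to\infty$ realizing the upper limit in \eqref{eq:Nu}, and a free ultrafilter on $\mathbb N$. In the sequel, $\av\cdot$ includes the average over $(0,t_i)$ and the limit along this ultrafilter. The same convention applies to $\|\cdot\|$, to the forms, and to $\alpha,\beta,\delta$. The estimates of Section~\ref{sec:lim} persist under this averaging. We put
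$$
\E_0=\|\nabla Z\|^2+\|\nabla U\|^2+\|r\|^2,\qquad\E=\E_0+a^2\|q\|^2.
$$
These numbers are finite, and $\delta\le\sqrt\E/a$.
\end{notation}

With this notation,
\begin{equation}\label{eq:basic}
\Nu=1+\frac{a^2}R\J(X'),\qquad\|\nabla U\|^2+\Q(X')\le0.
\end{equation}

The temperature equation shows that $f$ is locally $H^1$ in time, with values in smooth functions. Lifts and $(0,0,q\sin2z)$ are thus admissible test fields. Let $Y$ be one of them. The boundary terms in time are $O(\sqrt t)$, and $Y_v$ has zero vertical mean. The weak form of \eqref{eq:X} therefore gives
\begin{equation}\label{eq:weak}
-\av{\M X'\cdot D_tY}+\frac{a\sigma}s\av{(v'\cdot\nabla)U\cdot Y_v}+\Q(X',Y)+a\N(X',X',Y)=0.
\end{equation}
We will also use that $\av{D_tg}=0$ for bounded regular functions $g$.

The temperature equation can be written as
\begin{equation}\label{eq:temp}
D_t\theta+\mathcal R+(LZ)_\theta+a\ddiv(\vb_*^\circ Z_\theta+Z_\vb\,\theta)=0,\qquad
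\mathcal R=(LX_*^\circ)_\theta+a\,\vb_*^\circ\cdot\nabla\theta_*^\circ.
\end{equation}

\begin{lem}\label{lem:Dt}
The residual satisfies
\begin{equation}\label{eq:res}
\mathcal R=r\sin z+\frac{a\gamma}2(q-fr)\sin2z+a^2\mathcal R_2,\qquad\|\mathcal R_2\|\le C\delta.
\end{equation}
Furthermore, for $|\kappa|\le2$,
\begin{equation}\label{eq:Dt}
\|D_t\partial^\kappa f_n\|+\|D_t\tau_n\|\le C\,O_n(\sqrt\E),\qquad\|D_tq\|\le C\sqrt\E/a.
\end{equation}
\end{lem}

\begin{proof}
Direct calculation, with $R_c\gamma=\frac32$, gives
$$
(L_0F^\circ)_\theta=r\sin z,\qquad(L_0E)_\theta=-\frac\gamma2\sin2z,\qquad
\vb_F^\circ\cdot\nabla\theta_F^\circ=\frac\gamma2(1+q-fr)\sin2z.
$$
By \eqref{eq:roll}, the remaining terms have the form $a^2\mathcal R_2$, where $\mathcal R_2$ is of degree at most two in the arrays $I_n$, with bounded summable coefficients. It vanishes for pure planforms, because $X_*$ is a steady solution. Lemma~\ref{lem:jet} yields \eqref{eq:res}. In particular, $\|\mathcal R\|\le C\sqrt\E$.

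For a Schwartz kernel $K$ and a bounded function $g$, we have the familiar commutator formula
$$
U\cdot\nabla(K*g)(y)-K*(U\cdot\nabla g)(y)=\int_{\R^2}\nabla K(y')\cdot\big(U(y)-U(y-y')\big)\,g(y-y')\,dy'.
$$
The right side has norm at most $\||y'|\nabla K\|_{L^1}\|g\|_\infty\|\nabla U\|$. Project \eqref{eq:temp} on $\sin z$ and apply $\partial^\kappa\chi(\Lambda)$. Since $a\theta$ and $a\vb_*^\circ$ are bounded, we obtain
$$\|D_t\partial^\kappa f\|\le C(\|\mathcal R\|+\|Z\|+\|\nabla U\|)\le C\sqrt\E.$$
The estimate for $\tau_n$ follows by the chain rule. The estimate for $f_n$ follows from a second use of the commutator formula. Finally, $D_tq=2fD_tf+2\nabla f\cdot D_t\nabla f$.
\end{proof}

\begin{thm}\label{thm:L4}
If $a$ is small enough, then
$$a^2\big\|f^2+|\nabla f|^2-1\big\|^2\le C\E_0.$$
In other words, $\E\le C\E_0$.
\end{thm}

\begin{proof}
Test \eqref{eq:temp} against $aq\sin2z$. By \eqref{eq:res}, the residual contributes
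$$\frac\gamma4a^2\|q\|^2+O\big(\sqrt{\E\E_0}+a\E\big).$$
Since $\|\nabla q\|\le C\|q\|$, the last two terms of \eqref{eq:temp} contribute $O(a\|q\|\,\|\nabla Z\|)=O(\sqrt{\E\E_0})$.

The remaining term is $-a\av{\theta\sin2z\,D_tq}$. We insert $\theta=\theta_*^\circ+Z_\theta$ and use \eqref{eq:roll} and \eqref{eq:Dt}:
\begin{itemize}
\item the part $F^\circ$ is orthogonal to $\sin2z$\,;
\item the part $aE$ contributes a multiple of $\av{D_tq}=0$\,;
\item the part $a^2X_2^\circ$ contributes $a^3\av{q\sin2z\,D_t(X_2^\circ)_\theta}=O(a^2\E)$\,;
\item the part $Z$ contributes $O(a\|Z\|\,\|D_tq\|)=O(\sqrt{\E\E_0})$.
\end{itemize}
Altogether, $\E\le\E_0+C\sqrt{\E\E_0}+Ca\E$, which proves the theorem.
\end{proof}

\section{Energy asymptotics}\label{sec:en}

We begin with the consequence of the spectral gap. Put $W=F^\circ+Z$.

\begin{lem}\label{lem:gap}
We have $c\E\le\|\nabla U\|^2+\Q_0(W)\le C\E$.
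\end{lem}

\begin{proof}
We compare the two sides mode by mode, using \eqref{eq:mode}. If $j\ge2$ or $\xi\notin\mathcal A$, then $W=Z$ and $\omega\le1-c$. The contribution of such a mode to $\Q_0(W)$ is comparable to its contribution to $\|\nabla Z\|^2$.

Let $j=1$ and $\xi\in\mathcal A$, and let $v^\perp,w,\theta$ be the coefficients of $W$. Here $\theta$ is the coefficient of $\theta^{(1)}$, and $1-\omega^2$ is comparable to $(\lambda-1)^2$. Since $R_c\lambda/(2\mu^2)=\gamma+O(|\lambda-1|)$, the expression \eqref{eq:mode} is comparable to
$$|v^\perp|^2+|w-\gamma\theta|^2+(\lambda-1)^2|\theta|^2.$$
The coefficient of $r$ is $(1-\lambda)\chi(\lambda)\theta$. Those of $Z$ are $v^\perp$, $w-\gamma\lambda\chi(\lambda)\theta$ and $(1-\chi(\lambda))\theta$. The sum of their squared moduli is comparable to the same quantity.

Hence $\|\nabla U\|^2+\Q_0(W)$ is comparable to $\E_0$, and Theorem~\ref{thm:L4} applies.
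\end{proof}

\begin{notation}\label{not:sim}
For two quantities attached to the solution, we write $\Phi\simeq\Phi'$ if
$$
\Phi-\Phi'=A_1\alpha+A_2\beta+O(\E/a),\qquad|A_1|\le Ca,\quad|A_2|\le C,
$$
where $A_1$ and $A_2$ may depend on $R$ and $\sigma$, but not on $\Gamma$ or on the solution.
\end{notation}

Quantities of size $\E$, $\delta\sqrt\E$ or $a\delta^2$ are $\simeq0$. In particular, Corollary~\ref{cor:lift} gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\B(F^\circ,H^\circ)\simeq\B(F,H)(1+\alpha),\qquad a\B(G^\circ,H^\circ)\simeq a\B(G,H),\\
a\N(G^\circ,H^\circ,K^\circ)\simeq a\N(G,H,K).
\end{gathered}
\end{equation}
It remains to treat the terms that are linear in $Z$. They are of size $\sqrt\E$ a priori, and we use the equation to improve this.

\begin{proposition}\label{prop:lin}
Let $\B$ be as in Corollary~\ref{cor:lift}, and let $G$ be a profile, independent of the solution, with $|G|_2\le C$. Then $\B(G^\circ,Z)\simeq0$.
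\end{proposition}

\begin{proof}
{\bf Step~1. The adjoint profile.}
Let $\mathsf B$ be the differential operator of the form $\B$. By \eqref{eq:iso} and a Neumann series, there exist a profile $Y$, a pressure $P$ and a number $\ell$, with $|Y|_2+|\nabla P|_0+|\ell|\le C$, such that
\begin{equation}\label{eq:adj}
LY-a\M(\vb_*\cdot\nabla)Y+a\big((\nabla X_*)^{T}\M Y,0\big)+(\nabla P,0)=\mathsf BG+\ell\,(0,0,\cos y_1\sin z).
\end{equation}
The $i$-th component of $(\nabla X_*)^T\M Y$ is $\partial_iX_*\cdot\M Y$.

Replace $Y,X_*,P,G$ in \eqref{eq:adj} by their lifts, and $\cos y_1$ by $f$. The equation remains true for pure planforms. By Lemma~\ref{lem:jet}, it holds for our $f$ up to an error of norm $O(\delta)$. Multiply it by $Z$ and use \eqref{eq:orth}. The pressure drops out, and we get
\begin{equation}\label{eq:s1}
\Q(Z,Y^\circ)+a\N(X_*^\circ,Z,Y^\circ)+a\N(Z,X_*^\circ,Y^\circ)\simeq\B(G^\circ,Z).
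\end{equation}
We now apply \eqref{eq:weak} with the test field $Y^\circ$ and $X'=X_*^\circ+Z$. It suffices to show that all terms other than those in \eqref{eq:s1} add up to a quantity $\simeq0$.

{\bf Step~2. The other terms in $\Q$ and $\N$.}
Since $aY^\circ$ is bounded, $a\N(Z,Z,Y^\circ)=O(\E)$. Next, $X_*-F=O(a)$ in $\mathcal P_2$, and $\Q(F,Y)=a^2\Q_1(F,Y)$. By \eqref{eq:rules},
$$
\Q(X_*^\circ,Y^\circ)+a\N(X_*^\circ,X_*^\circ,Y^\circ)\simeq\Q(X_*,Y)+a\N(X_*,X_*,Y)=0.
$$

{\bf Step~3. The terms involving $D_t$ and $U$.}
Consider the first two terms of \eqref{eq:weak}. The contribution of $Z$ is $O(\E)$, by \eqref{eq:Dt} and the bound on $aY^\circ$. For the contribution of $X_*^\circ$, we expand in harmonics and integrate in $z$.

The components $w$ and $\theta$ produce averages of the form $\av{\Lambda^\nu f_m\,D_t\Lambda^{\nu'}f_n}$, with $\nu,\nu'\le1$. Use \eqref{eq:fn} and \eqref{eq:Dt}, integrate by parts with respect to $D_t$, and use them again. This gives
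\begin{equation}\label{eq:s3}
\av{\Lambda^\nu f_m\,D_t\Lambda^{\nu'}f_n}=-m^{2\nu}n^{2\nu'}\av{\tau_nD_t\tau_m}+C\,O_{m,n}(\delta\sqrt\E).
\end{equation}
The first term on the right vanishes, because $\tau_nD_t\tau_m$ is the material derivative of a function of $f$.

The component $v$ produces the combinations
$$
-\av{\nabla f_m\cdot D_t\nabla f_n}+a\av{(\nabla f_m\cdot\nabla)U\cdot\nabla f_n}
=\av{\Lambda f_n\,D_tf_m}+a\av{\curl U\;(\nabla f_m\wedge\nabla f_n)}.
$$
To obtain this identity, move $D_t$ onto $\nabla f_m$ and use $D_t\partial_i=\partial_iD_t-a\,\partial_iU\cdot\nabla$. The first term on the right is covered by \eqref{eq:s3}. The wedge product vanishes for pure planforms, so its norm is $O_{m,n}(\delta)$ by Lemma~\ref{lem:jet}. Summing over the harmonics, we find that the total is $O(\delta\sqrt\E)$, and hence $\simeq0$.
\end{proof}

\begin{corollary}\label{cor:exp}
There exist numbers $A_1,A_2,A_1',A_2'$, depending only on $R$ and $\sigma$, such that
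\begin{align}
\Q(X)&=\|\nabla U\|^2+\Q_0(W)+a^2(A_1\alpha+A_2\beta)+O(a\E),\label{eq:expQ}\\
\J(X')&=\J(X_*)+A_1'\alpha+A_2'\beta+O(\E/a),\label{eq:expJ}
\end{align}
where
$$A_1=\frac1{96}+O(a),\qquad A_1'=\frac\gamma4+O(a).$$
\end{corollary}

\begin{proof}
By \eqref{eq:rules} and Proposition~\ref{prop:lin}, each of our forms satisfies
\begin{equation}\label{eq:BX}
\B(X')\simeq\B(X_*)+\B(F)\,\alpha.
\end{equation}
The case $\B=\J$ is \eqref{eq:expJ}.

The horizontal mean of $w$ is zero. Taking $Y=E$ in \eqref{eq:weak}, we therefore find
$$\Q_0(E,X')=-\frac{a\gamma}4\J_2(X').$$
Insert $X'=W+aE+a^2X_2^\circ$ into $\Q_0(X')$ and use this identity. We obtain $\Q(X)=\|\nabla U\|^2+\Q_0(W)+a^2\Psi$, with
$$
\Psi=\Q_1(X')-\frac\gamma2\J_2(X')-\Q_0(E)+2\Q_0(X_2^\circ,F^\circ+Z)+a^2\Q_0(X_2^\circ).
$$
Let $\Psi_*$ be the value of $\Psi$ for the solution $X_*$. Since $\Q_0(X_2,F)=0$, the relations \eqref{eq:BX} and \eqref{eq:rules} and Proposition~\ref{prop:lin} give
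$$
\Psi\simeq\Psi_*+\Big(\Q_1(F)-\frac\gamma2\J_2(F)\Big)\alpha.
$$
Now $\Q(X_*)=\Q_0(F)=0$, so that $\Psi_*=0$. On the other hand, the formula for $\Psi$ shows that
$$\Psi_*=\Q_1(F)-\frac\gamma2\J_2(F)-\Q_0(E)+O(a).$$
The coefficient of $\alpha$ is thus $\Q_0(E)+O(a)=\frac1{96}+O(a)$.
\end{proof}

\section{Sharp estimate of the Nusselt number}\label{sec:end}

We have not computed $A_2$ and $A_2'$, and we do not need to. The coefficients in Corollary~\ref{cor:exp} are the same for all tori, so we may evaluate the two expansions on rolls of neighboring widths.

\begin{lem}\label{lem:par}
For small $a$, we have $A_2/A_1=A_2'/A_1'$.
\end{lem}

\begin{proof}
Keep $R$, $\sigma$, $a$ and $s$ fixed. In this proof, the constants may depend on them. For small $h$, let $X^h$ be the roll of Proposition~\ref{prop:roll} with wave number $(1+h)k_*$. It satisfies Assumption~\ref{ass} on a suitable torus. In our variables it is a function of $((1+h)y_1,z)$, whose Fourier coefficients depend smoothly on $h$ in the norm $|\cdot|_2$, and $X^0=X_*$.

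For this solution, $U=0$ and $f=\zeta(h)\cos((1+h)y_1)$, with $\zeta$ smooth and $\zeta(0)=1$. The harmonic $f_n$ differs from $\cos(n(1+h)y_1)$ by $O_n(|h|+|\zeta(h)-1|)$ in $C^3$. It follows that
$$
\E=O(h^2),\qquad\alpha=\alpha_1h+O(h^2),\qquad\beta=-h+O(h^2)
$$
for some number $\alpha_1$.

Since $X^h$ is steady, $\Q(X^h)=0$. Then \eqref{eq:expQ} and Lemma~\ref{lem:gap} give $A_1\alpha_1=A_2$. Since $k_*$ is a critical point of the Nusselt number, $\J(X^h)=\J(X_*)+O(h^2)$. Then \eqref{eq:expJ} gives $A_1'\alpha_1=A_2'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:basic}, $\Q(X)\le0$. Combining this with \eqref{eq:expQ} and Lemma~\ref{lem:gap}, we get
$$a^2(A_1\alpha+A_2\beta)\le-c\E+Ca\E.$$
For small $a$, the ratio $A_1'/A_1$ lies between two positive constants. Lemma~\ref{lem:par} and \eqref{eq:expJ} yield
$$
R(\Nu-\Nu_*)=a^2\big(\J(X')-\J(X_*)\big)=\frac{A_1'}{A_1}\,a^2(A_1\alpha+A_2\beta)+O(a\E)\le-c\E+Ca\E.
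$$
The constants depend only on $\sigma_0$, and $ca^2\le R-R_c$. We can therefore choose $\varepsilon_0$, depending only on $\sigma_0$, such that
\begin{equation}\label{eq:final}
\Nu\le\Nu_*-c\E.
\end{equation}
This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
At each $(y,t)$, Lemma~\ref{lem:jet} provides a pure planform, and the lift of $X_*$ with respect to it is an optimal roll. We use this roll as a competitor in the definition of $d$. Since $X=X_*^\circ+Z+(U,0,0)$, undoing the scaling gives
$$\av{d^2}\le Ca^2\big(\delta^2+\|\nabla Z\|^2+\|\nabla U\|^2\big)\le C\E.$$
The average of Notation~\ref{not:av} is at least the lower limit of the time averages. So the first assertion follows from \eqref{eq:final}.

Suppose that the solution is steady or time periodic, and that $\Nu=\Nu_*$. Then $\E=0$, and $\E$ is an average over one period. At almost every time, $Z=0$, $U$ is constant in space, and $q=r=0$. By Lemma~\ref{lem:jet}, $f$ is pure, and hence $X_*^\circ$ is an optimal roll.
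\end{proof}

\end{document}
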